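\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\crH}{\mathscr H}
\newcommand{\cH}{\check{\mathscr H}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\tN}{\widetilde N}
\newcommand{\tc}{\mathtt c}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\sm}{\setminus}
\newcommand{\op}{{\overline p}}
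\newcommand{\oz}{{\overline 0}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\title[Duality and Borel-Moore intersection homology]{A short proof of Poincar\'e duality for Borel-Moore intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{55N33, 57P10, 57N80}
\keywords{Intersection homology; blown-up cochains; Borel-Moore chains; Poincar\'e duality}

\begin{document}

\begin{abstract}
Saralegi-Aranguren and Tanr\'e proved that, on a second-countable oriented pseudomanifold and over any commutative ring, the cap product with the fundamental class identifies blown-up intersection cohomology with Borel-Moore intersection homology. We give a simpler proof, through a duality along compact subsets in which only finite chains occur.
\end{abstract}

\maketitle

\section*{Introduction}

Goresky and MacPherson created intersection homology in \cite{GM} to recover Poincar\'e duality on singular spaces. Their duality is rational, and the integral version of Goresky and Siegel \cite{GS} requires conditions on the torsion of the links. Over a field, Friedman and McClure \cite{FM} realized the duality as a cap product. Chataur, Saralegi-Aranguren and Tanr\'e removed the restrictions on torsion by using blown-up cochains. They treated compact supports in \cite{CST2}, and Borel-Moore chains on PL pseudomanifolds in \cite{CST5}.

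\medskip
The general Borel-Moore statement is the main theorem of Saralegi-Aranguren and Tanr\'e in \cite{ST}. For a second-countable oriented pseudomanifold $X$ of dimension $n$, a perversity $\op$ and a commutative ring $R$, the cap product with the fundamental class is an isomorphism
$$\cD_X\colon \crH^*_\op(X;R)\to \gH^{\infty,\op}_{n-*}(X;R).$$
Their proof compares the two theories on every open subset of $X$. Locally finite chains do not restrict to open subsets, so it builds a substitute complex, shows that this complex has the right homology, and constructs a Borel-Moore Mayer-Vietoris sequence, which must then be matched with the one in cohomology. It also imports the Borel-Moore homology of $\R^m\times L$ and of $\R^m\times\rc L$, a comparison theorem for functors on open subsets, and a description of locally finite chains as an inverse limit.

\smallskip
We prove the same theorem (Theorem~\ref{thm:main}) by working on compact subsets. For each compact $K\subset X$, we establish an isomorphism
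$$\varinjlim_{U\supset K}\crH^*_\op(U;R)\cong \gH^\op_{n-*}(X,X\sm K;R),$$
and we then let $K$ run through a single exhaustion of $X$. Of the ingredients listed above, only the inverse limit description is kept. It follows in a few lines from one observation: an intersection chain can be cut along \emph{any} subset of $X$, by sorting its simplices according to their first vertex. The same observation makes the cap product commute with Mayer-Vietoris sequences at the chain level. Apart from the cap product and the fundamental class, which are needed to state the theorem, we quote only the elementary properties in Propositions~\ref{prop:hom} and~\ref{prop:coh}. No duality theorem and no sheaf theory is used.

\smallskip
Several ideas are borrowed. The induction on compact subsets is the classical one for manifolds, see \cite[VIII.7]{Do} and \cite[VI.8]{Br}, and the splitting of a fundamental cycle is modelled on \cite[Lemma 3.36]{Ha}. As in \cite{ST}, the local step compares a cone with a part of it that misses the apex. The passage to the limit uses Milnor's sequence \cite{Mi} and the covering by two families of disjoint annuli from \cite[V.9]{Br}. Cutting by the first vertex is akin to capping with the $0$-cochains of \cite[Lemma 10.2]{CST4}. Related decompositions of intersection chains are obtained with ``bad faces'' in \cite{CST3}.

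\smallskip
Section~\ref{sec:back} contains the definitions and the quoted results. Section~\ref{sec:BM} deals with the cutting of chains, and Section~\ref{sec:dual} with duality.

\medskip
The coefficient ring $R$ is commutative with unit and is omitted from the notation. For a compact space $L$, we write $\rc L=L\times[0,1[\,/\,L\times\{0\}$, with apex $\tv$. The images of $L\times[0,r]$ and $L\times[0,r[$ in $\rc L$ are $\tc_rL$ and $\rc_rL$. A \emph{box} is a product of compact intervals, which may be points or empty.

\tableofcontents

\section{Background}\label{sec:back}

We call a sequence of complexes $A\to B\to C$, with zero composite, \emph{quasi-exact} if its total complex is acyclic. Such a sequence has a natural long exact sequence in homology. Short exact sequences are quasi-exact, and so are products of quasi-exact sequences. Forming a total complex in two ways gives the \emph{nine lemma}: in a commutative $3\times3$ diagram with zero composites, if the three rows and two of the columns are quasi-exact, so is the remaining column.

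For a tower $M_1\leftarrow M_2\leftarrow\cdots$, we denote by $s$ the endomorphism of $\prod_jM_j$ given by the transition maps. The map $1-s$ has kernel $\varprojlim M_j$, and it is onto if all but finitely many transition maps are onto.

\subsection{Pseudomanifolds}

\begin{definition}
Let $X$ be a Hausdorff space with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$. It is a \emph{pseudomanifold of dimension $n$} if each point of $X_i\sm X_{i-1}$ has an open neighborhood $V\subset X\sm X_{i-1}$, called a \emph{chart}, of the following form.
\begin{itemize}
\item If $i=n$, then $V\cong\R^n$.
\item If $i<n$, then $V\cong\R^i\times\rc L$, for a compact pseudomanifold $L$ of dimension $n-i-1$. Here $V\cap X_i$ corresponds to $\R^i\times\{\tv\}$, and $V\cap X_{i+j+1}$ to $\R^i\times\rc L_j$ for $j\geq0$.
\end{itemize}
The components of $X_i\sm X_{i-1}$ are the \emph{strata} of dimension $i$ and codimension $n-i$. They are \emph{regular} if $i=n$ and \emph{singular} otherwise. A \emph{perversity} $\op$ assigns an integer to each stratum, and $0$ to the regular ones.
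\end{definition}

Strata of codimension one are allowed. Open subsets of $X$ and products $\R\times X$ inherit a filtration and a perversity, with unchanged codimensions. In a chart, $\op$ comes from a perversity on $\rc L$, which induces one on $L$.

\emph{From now on, $X$ is a second-countable pseudomanifold of dimension $n$ with a perversity $\op$.} It is locally compact and $\sigma$-compact, and its open subsets are paracompact.

\subsection{Intersection homology}

\begin{definition}[{\cite[Section 3]{CST3}}]
A singular simplex $\sigma\colon\Delta\to X$ is \emph{regular} if there is a join decomposition $\Delta=\Delta_0*\dots*\Delta_n$, compatible with the order of the vertices, with $\Delta_n\neq\emptyset$ and $\sigma^{-1}X_i=\Delta_0*\dots*\Delta_i$ for all $i$. The chain $\gd\sigma$ is $\partial\sigma$ with its non-regular terms deleted. A regular simplex is \emph{allowable} if, for each stratum $S$ that it meets,
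\begin{equation}\label{eq:allow}
\dim\sigma^{-1}X_{\dim S}\leq\dim\Delta-\codim S+\op(S).
\end{equation}
A chain $\xi$ of regular simplices is an \emph{intersection chain} if all simplices of $\xi$ and of $\gd\xi$ are allowable. The finite intersection chains form a complex $(\gC^\op_*(X),\gd)$, with homology $\gH^\op_*(X)$.
\end{definition}

A chain \emph{avoids} a subset if none of its simplices meets that subset. For $C$ closed in $X$, we set $\gC^\op_*(X|C)=\gC^\op_*(X)/\gC^\op_*(X\sm C)$, with homology $\gH^\op_*(X|C)$.

\begin{proposition}[{\cite[Proposition 4.1 and its proof, Corollary 3.14, Section 5]{CST3}}]\label{prop:hom}
\leavevmode
\begin{enumerate}
\item[(H1)] Barycentric subdivision is a chain map of $\gC^\op_*(X)$, homotopic to the identity. The map and the homotopy are natural for inclusions of open subsets.
\item[(H2)] For $U,V$ open, $\gC^\op_*(U\cap V)\to\gC^\op_*(U)\oplus\gC^\op_*(V)\to\gC^\op_*(U\cup V)$ is quasi-exact.
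\item[(H3)] The projection $\R\times X\to X$ induces an isomorphism on $\gH^\op_*$.
\item[(H4)] Let $L$ be compact of dimension $m$. The inclusion $L\times\,]0,1[\,\subset\rc L$ induces an isomorphism on $\gH^\op_j$ for $j<m-\op(\tv)$, and $\gH^\op_j(\rc L)=0$ for $j\geq m-\op(\tv)$.
\end{enumerate}
\end{proposition}

Property (H2) says that $\gC^\op_*(U)+\gC^\op_*(V)\subset\gC^\op_*(U\cup V)$ is a quasi-isomorphism. It gives \emph{excision}: $\gH^\op_*(U|C)\cong\gH^\op_*(X|C)$ for $U$ open containing $C$. Hence, if $C'\subset C$ are closed and $W$ is open with $C\sm C'\subset W\subset X\sm C'$, the exact sequence of the triple $(X,X\sm C',X\sm C)$ reads
\begin{equation}\label{eq:triple}
\cdots\to\gH^\op_j(W|C\sm C')\to\gH^\op_j(X|C)\to\gH^\op_j(X|C')\to\gH^\op_{j-1}(W|C\sm C')\to\cdots.
\end{equation}

\subsection{Blown-up intersection cohomology}

Let $N^*$ denote simplicial cochains, $\mathbf 1_G$ the cochain dual to a face $G$, and $\tc\Delta_i$ the simplicial cone on $\Delta_i$.

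\begin{definition}[\cite{CST4}]
A \emph{blown-up cochain} $\omega$ assigns to each regular simplex $\sigma$ an element
$$\omega_\sigma\in N^*(\tc\Delta_0)\otimes\dots\otimes N^*(\tc\Delta_{n-1})\otimes N^*(\Delta_n),$$
compatibly with restriction to regular faces. It is \emph{allowable} if, whenever $\sigma$ meets a singular stratum $S$ of dimension $i$, each $\mathbf 1_{G_0}\otimes\dots\otimes\mathbf 1_{G_n}$ occurring in $\omega_\sigma$ with $G_i\subset\Delta_i$ satisfies $\sum_{j>i}\dim G_j\leq\op(S)$. The cochains $\omega$ such that $\omega$ and $d\omega$ are allowable form a complex $\tN^*_\op(X)$, with cohomology $\crH^*_\op(X)$.
\end{definition}

These conditions bear on one simplex at a time, so $\tN^*_\op$ turns disjoint unions of open subsets into products. On open subsets of $X\sm X_{n-1}$, the complexes $\gC^\op_*$ and $\tN^*_\op$ are those of singular chains and cochains.

\begin{proposition}[{\cite[Corollary 9.7, Theorems C, D, E]{CST4}}]\label{prop:coh}
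\leavevmode
\begin{enumerate}
\item[(C1)] For $U,V$ open, $\tN^*_\op(U\cup V)\to\tN^*_\op(U)\oplus\tN^*_\op(V)\to\tN^*_\op(U\cap V)$ is quasi-exact.
\item[(C2)] The projection $\R\times X\to X$ induces an isomorphism on $\crH^*_\op$.
\item[(C3)] Let $L$ be compact. The inclusion $L\times\,]0,1[\,\subset\rc L$ induces an isomorphism on $\crH^k_\op$ for $k\leq\op(\tv)$, and $\crH^k_\op(\rc L)=0$ for $k>\op(\tv)$.
\end{enumerate}
\end{proposition}

In \cite{CST4}, property (C1) takes the following form: restriction to small simplices is a termwise quasi-isomorphism from this sequence to a short exact one.

\section{Borel-Moore intersection homology}\label{sec:BM}

A possibly infinite chain is \emph{locally finite} if each compact subset of $X$ meets only finitely many of its simplices. The locally finite intersection chains form a complex $\gC^{\infty,\op}_*(X)$, whose homology $\gH^{\infty,\op}_*(X)$ is the \emph{Borel-Moore intersection homology}.

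For a chain $\xi$ and any subset $A\subset X$, let $\xi^A$ be the sum of the terms of $\xi$ whose simplex has its first vertex in $A$.

\begin{lemma}\label{lem:cut}
If $\xi$ is a finite or locally finite intersection chain, so is $\xi^A$.
\end{lemma}

\begin{proof}
The simplices of $\xi^A$ and of $(\gd\xi)^A$ are allowable. Every facet of a simplex $\sigma$ has the same first vertex as $\sigma$, except the facet $\partial_0\sigma$ opposite to that vertex. So $\gd(\xi^A)-(\gd\xi)^A$ is a combination of regular facets $\partial_0\sigma$, with $\sigma$ allowable. If $\partial_0\sigma$ meets a stratum $S$, the face $\sigma^{-1}X_{\dim S}$ is non-empty, so it contains the first vertex. Deleting that vertex lowers both sides of \eqref{eq:allow} by one. Thus $\partial_0\sigma$ is allowable.
\end{proof}

Let $\xi\in\gC^{\infty,\op}_*(X)$ and let $K$ be compact. Take for $A$ the finite set of first vertices of the simplices of $\xi$ that meet $K$. Then $\xi_K=\xi^A$ is a \emph{finite} intersection chain, and $\xi-\xi_K$ avoids $K$. These two properties determine the class of $\xi_K$ in $\gC^\op_*(X|K)$, so we obtain a chain map $\gC^{\infty,\op}_*(X)\to\gC^\op_*(X|K)$. This gives a direct proof of the following form of \cite[Proposition 3.4]{CST5}.

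\begin{proposition}\label{prop:lim}
If $K_1\subset K_2\subset\cdots$ are compact subsets whose interiors cover $X$, there is an exact sequence
$$0\to\gC^{\infty,\op}_*(X)\to\prod_j\gC^\op_*(X|K_j)\xrightarrow{1-s}\prod_j\gC^\op_*(X|K_j)\to0.$$
\end{proposition}

\begin{proof}
The first map is injective because each simplex meets some $K_j$. If the $\xi_j$ are finite intersection chains such that $\xi_{j+1}-\xi_j$ avoids $K_j$, then $\xi_1+\sum_j(\xi_{j+1}-\xi_j)$ is a locally finite intersection chain with image $(\xi_j)_j$. Finally, the transition maps are onto.
\end{proof}

\section{Poincar\'e duality}\label{sec:dual}

\subsection{Fundamental class and cap product}

Suppose that $X$ is \emph{oriented}, meaning that the manifold $X\sm X_{n-1}$ is $R$-oriented. Fix a cycle $\gamma\in\gC^{\infty,\oz}_n(X)$ representing the fundamental class, where $\oz$ is the zero perversity; see \cite{FM} and \cite[Theorem 8.1.18]{Fr}. For $K$ compact, let $\Gamma_K\in\gH^\oz_n(X|K)$ be the class of $\gamma_K$. We use only that $\Gamma_{\{x\}}$ generates $\gH^\oz_n(X|\{x\})\cong R$ for each $x\in X\sm X_{n-1}$.

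The cap product of \cite[Propositions 6.6 and 6.7]{CST4} is defined simplex by simplex: $\omega\frown\sigma$ is a combination of faces of $\sigma$ which depends only on $\omega_\sigma$. For $U$ open, it gives a map $\tN^k_\op(U)\otimes\gC^\oz_j(U)\to\gC^\op_{j-k}(U)$ such that
\begin{equation}\label{eq:leibniz}
\gd(\omega\frown\xi)=d\omega\frown\xi+(-1)^k\omega\frown\gd\xi.
\end{equation}
On $X\sm X_{n-1}$ it is the usual cap product. For $\omega\in\tN^*_\op(X)$, the termwise product $\omega\frown\gamma$ differs from $\omega\frown\gamma_K$ by a chain avoiding $K$, for every compact $K$. So it is a locally finite intersection chain, and the chain map $-\frown\gamma$ induces the duality map
$$\cD_X\colon\crH^k_\op(X)\to\gH^{\infty,\op}_{n-k}(X).$$

Let $K\subset U$ with $K$ compact and $U$ open. A \emph{fundamental cycle of $(U,K)$} is a finite chain $c\in\gC^\oz_n(U)$ representing $\Gamma_K\in\gH^\oz_n(X|K)\cong\gH^\oz_n(U|K)$. By \eqref{eq:leibniz}, $-\frown c\colon\tN^*_\op(U)\to\gC^\op_{n-*}(X|K)$ is a chain map, and the induced map $\cD_{U,K}$ in homology does not depend on $c$. The maps $\cD_{U,K}$ commute with shrinking $K$ (keep the same $c$) and with shrinking $U$ (choose $c$ in the smaller set). Hence they define a map, natural in $K$,
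$$\cD_K\colon\cH^k_\op(K):=\varinjlim_{U\supset K}\crH^k_\op(U)\to\gH^\op_{n-k}(X|K).$$

\begin{remark}\label{rem:strict}
Let $K'\subset K$ be compact and $U'\subset U$ open, with $K'\subset U'$. If $c'\in\gC^\oz_n(U')$ and $c-c'$ avoids $K'$, then $c'$ is a fundamental cycle of $(U',K')$. Moreover $\omega\frown c=\omega|_{U'}\frown c'$ in $\gC^\op_*(X|K')$, for every $\omega\in\tN^*_\op(U)$.
\end{remark}

\subsection{Duality along compact subsets}

\begin{theorem}\label{thm:compact}
For every compact subset $K\subset X$, the map $\cD_K$ is an isomorphism.
\end{theorem}

Call a compact subset $K$ \emph{good} if $\cD_K$ is an isomorphism in all degrees $k\in\Z$. The proof rests on a gluing lemma and a local computation.

\begin{lemma}\label{lem:glue}
Let $V\subset X$ be open. Let $\cB$ be a family of good compact subsets of $V$, stable under pairwise intersection and containing a neighborhood basis of each point of $V$. Then every compact subset of $V$ is good.
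\end{lemma}

\begin{proof}
$\bullet$ \emph{If $K_1$, $K_2$ and $K_1\cap K_2$ are good, so is $K_1\cup K_2$.} For $a=1,2$, let $U_a$ be an open neighborhood of $K_a$, and choose $V_a$ open with $K_a\subset V_a\subset\ov{V_a}\subset U_a$. Take a fundamental cycle $c$ of $(U_1\cup U_2,K_1\cup K_2)$. By (H1), we may subdivide $c$ until its simplices are small for the covers $\{V_a,X\sm K_a\}$ and $\{U_a,X\sm\ov{V_a}\}$. Then a simplex that meets $K_a$ lies in $V_a$, and a simplex that meets $V_a$ lies in $U_a$.

By Lemma~\ref{lem:cut}, $c_a=c^{V_a}$ and $c_{12}=c^{V_1\cap V_2}$ are intersection chains of $U_a$ and of $U_1\cap U_2$. The chain $c-c_a$ avoids $K_a$, and $c-c_{12}$ avoids $K_1\cap K_2$. By Remark~\ref{rem:strict}, the following diagram commutes.
$$\xymatrix@C=6mm{
\tN^*_\op(U_1\cup U_2)\ar[r]\ar[d]^{\frown c}&
\tN^*_\op(U_1)\oplus\tN^*_\op(U_2)\ar[r]\ar[d]^{\frown c_1\,\oplus\,\frown c_2}&
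\tN^*_\op(U_1\cap U_2)\ar[d]^{\frown c_{12}}\\
\gC^\op_{n-*}(X|K_1\cup K_2)\ar[r]&
\gC^\op_{n-*}(X|K_1)\oplus\gC^\op_{n-*}(X|K_2)\ar[r]&
\gC^\op_{n-*}(X|K_1\cap K_2)}$$
The top row is quasi-exact by (C1). So is the bottom row, by (H2) for the sets $X\sm K_a$ and the nine lemma. We get a morphism of long exact sequences, which does not depend on $c$. As $(U_1,U_2)$ varies, the sets $U_1\cup U_2$ and $U_1\cap U_2$ form neighborhood bases of $K_1\cup K_2$ and $K_1\cap K_2$. Pass to the direct limit and apply the five lemma.

\smallskip
$\bullet$ \emph{The intersection $K$ of a downward directed family of good sets $K_\alpha$ is good.} By compactness, each neighborhood of $K$ contains some $K_\alpha$, and each finite chain avoiding $K$ avoids some $K_\alpha$. Thus $\cD_K=\varinjlim_\alpha\cD_{K_\alpha}$.

\smallskip
By the first point and induction on the number of terms, finite unions of members of $\cB$ are good. Those which contain a given compact $K\subset V$ form a downward directed family with intersection $K$. The second point concludes the proof.
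\end{proof}

\begin{lemma}\label{lem:block}
In a chart $\R^i\times\rc L$, let $B=Q\times\tc_rL$ and $B'=Q\times L\times\{r\}$, where $Q\subset\R^i$ is a non-empty box and $0<r<1$. If $B'$ is good, so is $B$.
\end{lemma}

\begin{proof}
Set $p=\op(\tv)$ and $m=\dim L=n-i-1$. By naturality of $\cD_K$, it suffices to show that the two maps
$$\alpha\colon\cH^k_\op(B)\to\cH^k_\op(B'),\qquad\beta\colon\gH^\op_{n-k}(X|B)\to\gH^\op_{n-k}(X|B')$$
are isomorphisms for $k\leq p$, and that their domains vanish for $k>p$.

\smallskip
$\bullet$ \emph{The map $\alpha$.} Let $Q_\varepsilon$ be the open box obtained by enlarging $Q$ by $\varepsilon$. The sets $Q_\varepsilon\times\rc_{r+\varepsilon}L$ and $Q_\varepsilon\times L\times\,]r-\varepsilon,r+\varepsilon[$ form neighborhood bases of $B$ and $B'$. By (C2), the restriction from the first to the second is identified in cohomology with the map in (C3). The claim follows.

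\smallskip
$\bullet$ \emph{The map $\beta$.} Let $C$ be closed in a perverse pseudomanifold $Y$, and let $I$ be a non-empty compact interval. Apply \eqref{eq:triple} in $\R\times Y$ to $I\times C\subset\R\times C$, with $W=(\R\sm I)\times Y$. By (H3), its first map is the sum $\gH^\op_j(Y|C)^{\oplus2}\to\gH^\op_j(Y|C)$. Therefore
$$\gH^\op_{j+1}(\R\times Y|I\times C)\cong\gH^\op_j(Y|C),$$
naturally in $C$. Excision and $i$ applications of this isomorphism identify $\beta$ with
$$\gH^\op_j(\rc L|\tc_rL)\to\gH^\op_j(\rc L|L\times\{r\}),\qquad j=m+1-k.$$
If $k\leq p$, then $\gH^\op_j(\rc_rL)=\gH^\op_{j-1}(\rc_rL)=0$ by (H4). So $\beta$ is an isomorphism, by \eqref{eq:triple} with $W=\rc_rL$. If $k>p$, then $j\leq m-p$. By (H3) and (H4), the inclusion $L\times\,]r,1[\,\subset\rc L$ is then surjective on $\gH^\op_j$ and injective on $\gH^\op_{j-1}$. So $\gH^\op_j(\rc L|\tc_rL)=0$.
\end{proof}

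\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We show by descending induction on $i$ that all compact subsets of $X\sm X_{i-1}$ are good. For $i=n+1$ this set is empty. Let $i\leq n$, assume that the compact subsets of $X\sm X_i$ are good, and let $V$ be a chart at a point of $X_i\sm X_{i-1}$.

If $i=n$, let $\cB$ be the family of boxes of $V\cong\R^n$. For a non-empty box $Q$, the source and target of $\cD_Q$ are free of rank one on $1$ and on $\Gamma_Q$, and $\cD_Q(1)=\Gamma_Q$. If $i<n$, let $\cB$ consist of the compact subsets of $V\sm X_i$ and of the sets $Q\times\tc_rL$. The former are good by induction, and the latter by Lemma~\ref{lem:block}. In both cases Lemma~\ref{lem:glue} shows that all compact subsets of $V$ are good.

Now apply Lemma~\ref{lem:glue} to $X\sm X_{i-1}$, with the family of compact subsets that lie in $X\sm X_i$ or in one of these charts.
\end{proof}

\subsection{Main theorem}

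\begin{theorem}[Saralegi-Aranguren and Tanr\'e \cite{ST}]\label{thm:main}
Let $X$ be a second-countable oriented pseudomanifold of dimension $n$. For every perversity $\op$ and every commutative ring $R$, the map
$$\cD_X\colon\crH^*_\op(X;R)\to\gH^{\infty,\op}_{n-*}(X;R)$$
is an isomorphism.
\end{theorem}

\begin{proof}
We choose an exhaustion adapted to $\gamma$. Let $C_1,C_2,\dots$ be compact subsets covering $X$, and set $K_1=C_1$. Given $K_j$, put $\gamma_j=\gamma_{K_j}$, take a relatively compact open set $U_j$ containing $K_j$ and the simplices of $\gamma_j$, and set $K_{j+1}=\ov{U_j}\cup C_{j+1}$. Then $\gamma_j$ is a fundamental cycle of $(U_j,K_j)$, and $\gamma_{j+1}-\gamma_j$ avoids $K_j$. By Remark~\ref{rem:strict}, the following diagram commutes.
$$\xymatrix{
\tN^*_\op(X)\ar[r]\ar[d]^{\frown\gamma}&
\prod_j\tN^*_\op(U_j)\ar[r]^{1-s}\ar[d]^{\prod_j\frown\gamma_j}&
\prod_j\tN^*_\op(U_j)\ar[d]^{\prod_j\frown\gamma_j}\\
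\gC^{\infty,\op}_{n-*}(X)\ar[r]&
\prod_j\gC^\op_{n-*}(X|K_j)\ar[r]^{1-s}&
\prod_j\gC^\op_{n-*}(X|K_j)}$$
The bottom row is short exact by Proposition~\ref{prop:lim}.

\smallskip
$\bullet$ \emph{The top row is quasi-exact.} For $V$ open, let $E(V)$ be the top row with $X$ and $U_j$ replaced by $V$ and $V\cap U_j$. If $V$ lies in some $U_j$, the tower is eventually constant and $E(V)$ is short exact. Taking products, $E(V)$ is quasi-exact when $V$ is a disjoint union of such open sets. Now the sets $W_j=U_j\sm K_{j-1}$, with $K_0=\emptyset$, cover $X$, and $W_j\cap W_l=\emptyset$ for $|j-l|\geq2$. Let $V$ and $V'$ be the unions of the $W_j$ for $j$ even and for $j$ odd. Then $V$, $V'$ and $V\cap V'$ are disjoint unions of the above kind. By (C1) and the nine lemma, $E(X)=E(V\cup V')$ is quasi-exact.

\smallskip
$\bullet$ \emph{Conclusion.} The long exact sequences of the two rows break into short exact sequences
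$$0\to\coker(1-s)\to H\to\ker(1-s)\to0,$$
and the diagram gives a morphism between them which is $\cD_X$ on the middle terms. For the top row, $s$ acts on $P=\prod_j\crH^*_\op(U_j)$. For the bottom row, it acts on $P'=\prod_j\gH^\op_{n-*}(X|K_j)$. Theorem~\ref{thm:compact} identifies $P'$ with $\prod_j\cH^*_\op(K_j)$, compatibly with $s$, and the vertical map becomes the restriction $a\colon P\to P'$.

The inclusions $U_j\subset K_{j+1}$ give another restriction $b\colon P'\to P$, with $ba=s$ and $ab=s$. Both $a$ and $b$ commute with $s$, and $s$ acts as the identity on the kernel and on the cokernel of $1-s$. So $a$ is bijective on these kernels and cokernels, and $\cD_X$ is an isomorphism by the five lemma.
\end{proof}

\begin{remark}
If $X$ is compact, Theorem~\ref{thm:main} is just the case $K=X$ of Theorem~\ref{thm:compact}. In general, as in \cite{ST}, transporting the cup product of blown-up cohomology by $\cD_X$ defines an intersection product on Borel-Moore intersection homology.
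\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} G. E. Bredon, \emph{Topology and geometry}, Graduate Texts in Mathematics 139, Springer, 1993.

\bibitem{CST4} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Blown-up intersection cohomology}, in: An alpine bouquet of algebraic topology, Contemp. Math. 708, Amer. Math. Soc., 2018; arXiv:1701.00684.

\bibitem{CST2} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Poincar\'e duality with cap products in intersection homology}, Adv. Math. 326 (2018); arXiv:1603.08773.

\bibitem{CST3} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Intersection homology. General perversities and topological invariance}, Illinois J. Math. 63 (2019); arXiv:1602.03009.

\bibitem{CST5} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Blown-up intersection cochains and Deligne's sheaves}, Geom. Dedicata 204 (2020); arXiv:1801.02992.

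\bibitem{Do} A. Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{Fr} G. Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.

\bibitem{FM} G. Friedman and J. E. McClure, \emph{Cup and cap products in intersection (co)homology}, Adv. Math. 240 (2013), 383--426.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980), 135--162.

\bibitem{GS} M. Goresky and P. Siegel, \emph{Linking pairings on singular spaces}, Comment. Math. Helv. 58 (1983), 96--110.

\bibitem{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Mi} J. Milnor, \emph{On axiomatic homology theory}, Pacific J. Math. 12 (1962), 337--341.

\bibitem{ST} M. Saralegi-Aranguren and D. Tanr\'e, \emph{Poincar\'e duality, cap product and Borel-Moore intersection homology}, Q. J. Math. 71 (2020); arXiv:1810.07498.

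\end{thebibliography}

\end{document}
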